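# Detector-device-independent QKD: security against malicious detectors at arbitrary loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Detector-device-independent quantum key distribution (DDI-QKD) aims to remove detector side channels without two-photon interference. In the existing protocols, a malicious detector breaks security once the loss exceeds 3 dB, and even benign detectors can be blinded. Here we give a $d$-mode version of DDI-QKD and prove its composable finite-key security against general attacks. Bob's optics and detectors must be isolated, but they may be built by the eavesdropper, receive arbitrary light, know all of Bob's settings and keep a quantum memory throughout the session. For every transmittance $\eta>0$ and depolarizing noise of up to 19%, a dimension $d=O(\log(2/\eta))$ gives a key rate per photon proportional to $\eta$. Both scalings are optimal, and they persist with a laser and decoy states.

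## I. Introduction

Quantum key distribution (QKD) lets two users, Alice and Bob, establish a key that is secret from an eavesdropper, Eve, provided that their devices behave as modelled. Single-photon detectors are particularly hard to model, since bright light can place them under Eve's control [1]. Measurement-device-independent QKD (MDI-QKD) solves this problem at the price of interfering photons from independent sources [2].

DDI-QKD avoids that interference by letting Alice and Bob modulate the same photon before it reaches untrusted detectors [3, 4]. Boaron *et al.* [5] gave a security proof for the case in which Eve forwards only a qubit or the vacuum. For brighter inputs they argued informally, assuming that Bob's optics is characterized and that the detectors are independent of Eve. Their protocol needs the latter assumption. A malicious detector can signal through its pattern of clicks [6], and their own siphoning attack succeeds whenever $\eta\le1/2$. Sajeed *et al.* then found blinding attacks that require no malicious detector [7].

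A second line of work treats the whole receiver as a black box. Security against general attacks is known without loss [8], and for efficiencies above 50.1% on the untrusted side [9]. High-dimensional protocols have been analyzed against collective attacks [10]. Closest to our work are the receiver-device-independent protocols of Ioannou *et al.* [11], which tolerate any loss. Their proof covers collective attacks only, their sifting limits the rate to $O(\eta^2)$, and with qubits the tolerable noise vanishes with $\eta$. A central obstacle is that announcing which rounds clicked gives the receiver a channel to Eve. Such post-selection can make coherent attacks stronger than collective ones [12], and it has invalidated an earlier security proof [13].

Here we show that this channel can be made almost useless to Eve. This removes the assumptions of Ref. [5] on Bob's optics, on his detectors and on the light they receive. To our knowledge, it gives the first proof of security against general attacks for a black-box receiver of arbitrarily low efficiency. It also improves on Ref. [11] from a quadratic to a linear rate, at a noise level that does not depend on the loss. The work is theoretical.

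## II. Principles of the protocol

Let $d\ge4$ be a power of two and $\Omega=\{\pm1\}^d$. A string $x\in\Omega$ labels the state of one photon in $d$ modes,
$$|x\rangle=d^{-1/2}\sum_{j=1}^d x_j|j\rangle .$$
Bob applies his own signs $y\in\Omega$ and then a fixed Hadamard interferometer, which replaces the Bell state measurement of DDI-QKD. Ideally, a click in output $c$ projects onto $|b\rangle$, where $b=y\circ H_c$ is the entrywise product of $y$ with row $c$ of the Hadamard matrix.

The protocol has $N$ rounds, of which $n=m+k$ are kept.

1. In each round Alice draws a pair $a=(x^0,x^1)\in\Omega^2$ and a bit $z$, uniformly and independently. She sends $|x^z\rangle$.
2. Bob draws $y$ uniformly. His receiver returns an output $c$ or "no detection". Multiple clicks count as no detection.
3. After all $N$ rounds, Bob announces the set $S$ of the first $n$ detections, or aborts if there are fewer. **He never announces $y$.**
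4. Alice announces $a_i$ for $i\in S$. Bob guesses the value of $z_i$ that maximizes $|\langle x_i^{z_i}|b_i\rangle|$, choosing 0 in a tie.
5. Alice reveals $z_i$ on $k$ uniformly chosen test rounds of $S$. Bob aborts if their quantum bit error rate (QBER) exceeds $Q_{\rm tol}$.
6. For the other $m$ bits, Alice sends a syndrome of ${\rm leak}_{\rm EC}$ bits and a two-universal hash of $\lceil\log_2(1/\varepsilon_{\rm cor})\rceil$ bits. Bob aborts if his corrected string fails the hash. Otherwise both apply a two-universal hash to obtain $\ell$ bits.

There is no basis sifting. Instead, the protocol has an intrinsic QBER $Q_0=\frac12-\gamma_d\approx18\%$, where
$$\gamma_d=\frac d2\left[2^{-d}\binom{d}{d/2}\right]^2,\qquad \frac{d}{\pi(d+1)}<\gamma_d<\frac1\pi. \tag{1}$$
We also write $\Delta=\gamma_d\,d/(d-1)$.

Several ingredients are borrowed. Announcing two candidate states comes from Refs. [11, 14], and trains of random signs are used in round-robin QKD [15]. Massar used measurements of this kind to show that the efficiency needed for a Bell test can fall exponentially with the dimension [16].

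## III. Security of the protocol

We make three assumptions.

i) The random number generators and the classical post-processing are trusted, and the classical channel is authenticated.

ii) Alice's source emits the specified states.

iii) Nothing else leaves either laboratory except the prescribed messages.

Assumption iii) excludes back-reflections and access by Eve to the interferometer outputs, as in Ref. [5]. It also applies after the session. As in device-independent QKD, a malicious receiver must therefore have its memory erased before it is reused [17].

Following Ref. [5], we call the adversary inside the receiver Fred. He is given all of Bob's settings. He may share entanglement with Eve, receive any quantum system from her, and produce all $N$ outputs by one joint measurement. This model includes blinding, time-shift and siphoning attacks, as well as signalling through the click pattern.

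**Theorem.** *Let*
$$\xi=\sqrt{\frac{\ln(80/\varepsilon_{\rm sec}^2)}{2k}},\qquad s=m,\qquad t=m\,\frac{Q_{\rm tol}-Q_0+\xi}{\Delta}+n\xi, \tag{2}$$
*and suppose that $0\le t\le m/2$. Under assumptions i)–iii), the protocol is $\varepsilon_{\rm cor}$-correct and $\varepsilon_{\rm sec}$-secret for*
$$\ell=\left\lfloor s-t-\Lambda-{\rm leak}_{\rm EC}-\log_2\frac{2}{\varepsilon_{\rm cor}}-2\log_2\frac1{\varepsilon_{\rm sec}}\right\rfloor, \tag{3}$$
*where $\Lambda$ is either of*
$$\Lambda_1=m\,h_2(t/m)+\frac{4n}{d}\log_2\frac{2e\,d^{3/2}N}{n}, \tag{4}$$
$$\Lambda_2=m\log_2(1+8\theta)+\frac nr\log_2\frac{e\,d^{3}N}{n}. \tag{5}$$
*Here $h_2$ is the binary entropy, and $r$ is any positive integer with $\theta:=\sqrt{(2r+3)/d}\le1/2$. The same holds for a phase-randomized laser with the decoy-state test of Appendix A, with $s$ and $t$ given by Eq. (A3).*

The proof is in Appendices A and B, and its idea is as follows. Fred can reach Eve only through his choice of outputs, which carries at most $\log_2(edN/n)$ bits per detection. This is much more than the one raw key bit per detection, so it cannot simply be subtracted. However, a low QBER certifies that most key bits are correlated with the outside only through Bob's strings $b_i$. Each string has $d$ bits, and Fred must commit to his outputs before Alice reveals which two overlaps matter. We show that each leaked bit then costs only $4/d$ bits of key, which gives the last term of Eq. (4).

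The protocol is still not equivalent to MDI-QKD. The latter needs no isolation of the detectors, but it needs a second trusted source.

## IV. Proposed setup

The modes can be $d$ time bins. Alice and Bob then each need one $0/\pi$ phase modulator. The Hadamard transform factors into $\log_2d$ layers of balanced beam splitters [18], with switches and delays to pair the time bins. Threshold detectors suffice, and no entangled source, two-photon interference or quantum memory is needed. Imperfections in Bob's circuit reduce the rate but cannot compromise security.

To evaluate the rate we use the usual loss and noise model [11, 19]. A photon is detected with probability $\eta$, which includes the detector efficiency. With probability $q$ its state is replaced by the maximally mixed state. The QBER is then
$$Q=\tfrac12-(1-q)\gamma_d. \tag{6}$$
Dark counts contribute to $q$ and will limit the distance in practice.

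## V. Key distillation

Let $N\to\infty$ with $n/N\to\eta$, $k\to\infty$ and $k/n\to0$, and let error correction reach the Shannon limit. Taking $Q_{\rm tol}\to Q$ gives $t/m\to q(1-1/d)$. For $q\le1/2$, the secret key rate per emitted photon therefore obeys
$$R\ge\eta\,[\,1-q-h_2(Q)-\Gamma\,], \tag{7}$$
$$\Gamma=\min\left\{h_2(q)+\frac4d\log_2\frac{2e\,d^{3/2}}{\eta},\ \ \log_2(1+8\theta)+\frac1r\log_2\frac{e\,d^3}{\eta}\right\}.$$

Choose $r=\lfloor\delta d\rfloor$, and let $d$ be the first power of two above $C\log_2(2/\eta)$. Taking $\delta$ small and then $C$ large makes $\Gamma$ and $1/\pi-\gamma_d$ arbitrarily small, uniformly in $\eta$. The bracket in Eq. (7) then approaches
$$1-q-h_2\!\left(\frac12-\frac{1-q}{\pi}\right),$$
which decreases from $0.316$ at $q=0$ to $0.011$ at $q=0.19$. This proves the following.

**Corollary.** *There is a choice $d=O(\log(2/\eta))$ for which $R\ge\eta/100$, for every $\eta\in(0,1]$ and every $q\le0.19$.*

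This result is tight in three respects.

- **Dimension.** No key is possible with a black-box receiver if $\eta\le q^{d-1}$ (Appendix C). Logarithmic growth is thus necessary at any fixed $q>0$.
- **Rate.** No repeaterless protocol exceeds $-\log_2(1-\eta)$ bits per mode [20]. Our rate is a constant per detected photon, and per mode it is within a factor $O(\log(1/\eta))$ of this bound at high loss.
- **Eve's information.** Eve can keep a fraction $q$ of the photons and forward noise. Once $a$ is announced, she learns each of those bits with error probability at most $1/(2d)$. The term $1-q$ is thus optimal for large $d$.

The constant $C$ needed to approach 19% is far too large for an experiment. At moderate $d$ one should use $\Lambda_1$, whose noise threshold tends to about 4%. Table I gives examples.

| Total loss | $d=512$ | $d=1024$ | $d=4096$ |
|---|---|---|---|
| 10 dB | 0.06 | 0.13 | 0.19 |
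| 30 dB | 0.01 | 0.11 | 0.18 |
| 60 dB | – | 0.07 | 0.17 |

*Table I. Secret bits per detection from Eq. (7) at $q=1\%$, rounded down. Against the same adversary, the protocol of Ref. [5] gives no key beyond 3 dB.*

As a finite-size example, take $d=4096$, $N/n=10^3$, $m=10^8$, $k=10^7$ and $\varepsilon_{\rm sec}=\varepsilon_{\rm cor}=2\times10^{-9}$. The threshold $Q_{\rm tol}=0.186$ accommodates $q=1\%$ and gives $t<0.0203\,m$ and $\Lambda_1<0.176\,m$. With ${\rm leak}_{\rm EC}=1.05\,m\,h_2(Q_{\rm tol})$, Eq. (3) gives $\ell>7\times10^6$.

## VI. Conclusion

We have shown that DDI-QKD can be made secure against a fully malicious, isolated receiver at any loss. It suffices to spread the photon over logarithmically many modes and to keep Bob's settings private. The key rate is then linear in the transmittance at a fixed noise level.

The main cost is an interferometer with about $10^3$ modes, and we do not claim that this number is optimal. Reducing it, and allowing for flaws in Alice's source, remain open.

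## Appendix A: Estimation of the secret key rate

We use the security criteria of Ref. [5]. Correctness means that the keys differ with probability at most $\varepsilon_{\rm cor}$, which the verification hash ensures. Secrecy means
$$\tfrac12\|\rho_{S_AE}-U_{S_A}\otimes\rho_E\|_1\le\varepsilon_{\rm sec}.$$
Here $S_A$ is Alice's key, $U_{S_A}$ is uniform, and $\rho$ is the unnormalized state of the runs that do not abort.

### 1. Equivalent description

We treat both sources together. A phase-randomized laser emits $\nu_i$ photons in the mode labelled by $x_i^{z_i}$. We give all the $\nu_i$ to Eve and Fred and condition on them. The emitted states then do not depend on the intensities, which may be drawn afterwards, independently, from their posterior distributions.

If $\nu_i=1$, Alice may equivalently send half of a maximally entangled state. She later measures her half $A_i$ with the POVM
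$$\Phi_{a,z}=2^{-2d}\,\tfrac d2\,|x^z\rangle\langle x^z| .$$
If $\nu_i\ne1$, the register $A_i$ simply stores $(a_i,z_i)$.

Nothing leaves Bob's laboratory before step 3, so Fred's operations can be postponed until Eve has sent him everything. At that point there is a state $\rho_{AFE}$ independent of $y=(y_1,\dots,y_N)$. Fred applies a POVM $\{F^y_o\}$ whose outcome is either an abort or $o=(S,(c_i)_{i\in S})$. The number of non-aborting outcomes is at most
$$N_o=\binom Nn d^n\le(edN/n)^n.$$
The only property of Fred that we use is
$$0\le\rho^{y,o}_{AE}:={\rm tr}_F[F^y_o\rho_{AFE}],\qquad \sum_o\rho^{y,o}_{AE}\le\rho_{AE}. \tag{A1}$$

### 2. The QBER measures a fidelity

In a single-photon round with Bob's string $b$, an error corresponds to the operator $\Xi_b$ obtained by summing $\Phi_{a,z}$ over the pairs $(a,z)$ that he guesses wrongly. We claim that
$$\Xi_b=Q_0\mathbb 1+\Delta\,(\mathbb 1-|b\rangle\langle b|). \tag{A2}$$

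By changing signs we may take $b=(1,\dots,1)$. The diagonal entries of $\Xi_b$ equal $1/2$, and the off-diagonal entries are all equal by permutation symmetry. This gives the form (A2), and ${\rm tr}\,\Xi_b=d/2$ fixes $\Delta$ in terms of $Q_0$.

To find $Q_0$, let $U$ and $V$ be the sums of the entries of $x^0$ and $x^1$, and put $X=(U+V)/2$ and $Y=(U-V)/2$. Then
$$Q_0=\frac{\mathbb E\min(U^2,V^2)}{2d}=\frac12-\frac{\mathbb E|XY|}{d}.$$
The pair $(X,Y)$ is a simple random walk on $\mathbb Z^2$ after $d$ steps. In step $j+1$, the mean of $|XY|$ grows by
$$\mathbb E\big[|X_j|\,1_{Y_j=0}\big]=4^{-j}\sum_l|j-2l|\binom jl^2 .$$
The sum telescopes, because $(j-2l)\binom jl^2=j\big[\binom{j-1}l^2-\binom{j-1}{l-1}^2\big]$. With $p_i=4^{-i}\binom{2i}i$, the increment is $ip_i^2$ for $j=2i$ and $(i+\frac12)p_i^2$ for $j=2i+1$. These two add up to $2(i+1)^2p_{i+1}^2-2i^2p_i^2$. Hence $\mathbb E|XY|=d^2p_{d/2}^2/2=d\gamma_d$, as claimed.

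The inequalities in Eq. (1) are Wallis' bounds. Equation (6) follows because the honest channel leaves $A_i$ in the state $(1-q)|b\rangle\langle b|+q\mathbb 1/d$.

### 3. Parameter estimation

Imagine measuring $\{|b_i\rangle\langle b_i|,\ \mathbb 1-|b_i\rangle\langle b_i|\}$ in every single-photon round of $S$. Call the round *flagged* if the second outcome occurs. By Eq. (A2), this measurement does not change the joint distribution of the test errors and the key-round flags. Given the flags, the single-photon test errors are independent, with probability $Q_0+\Delta$ if flagged and $Q_0$ otherwise.

We use Hoeffding's inequality [21]. The mean of $k$ variables with range $w$, either independent or sampled without replacement, deviates from its expectation by more than $w\xi$ in a given direction with probability at most $e^{-2k\xi^2}$.

For a single-photon source, this gives two statements, each failing with at most that probability.

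- The test QBER is at least $Q_0-\xi$ plus $\Delta$ times the flagged fraction of the test rounds.
- The flagged fraction of the key rounds exceeds that of the test rounds by at most $n\xi/m$.

If both hold and the test passes, at most $t$ key rounds are flagged, with $t$ as in Eq. (2).

For a laser we use decoy states [22], with equiprobable intensities $(0,\mu,2\mu)$. Let $\pi_\nu$ be the overall probability of emitting $\nu$ photons. Assign to the three intensities the weights
$$\kappa^-=\frac{3\pi_1}{2\mu}\,(-3,\ 4e^\mu,\ -e^{2\mu}),\qquad \kappa^+=\frac{3\pi_1}{\mu}\,(-1,\ e^\mu,\ 0),$$
and let $w$ be the larger of their ranges. Their conditional means vanish for $\nu=0$, and for $\nu\ge1$ they are
$$\mathbb E[\kappa^-|\nu]=\frac{\pi_1\mu^{\nu-1}(2-2^{\nu-1})}{\nu!\,\pi_\nu},\qquad \mathbb E[\kappa^+|\nu]=\frac{\pi_1\mu^{\nu-1}}{\nu!\,\pi_\nu}.$$
Thus $\mathbb E[\kappa^-|\nu]\le1_{\nu=1}\le\mathbb E[\kappa^+|\nu]$.

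In step 5, Alice now also reveals the intensities. The test passes if the test average of $\kappa^-$ is at least $\alpha$ and that of $\kappa^+1_{\rm error}$ is at most $\beta$, for preset thresholds $\alpha$ and $\beta$. We apply Hoeffding's inequality three more times: to these two averages, and to the sampling of single-photon rounds. Unless one of the five estimates fails, passing the test implies that at least $s$ key rounds are single-photon and at most $t$ are flagged, where
$$s=m(\alpha-w\xi)-n\xi,\qquad t=m\,\frac{\beta+(w+1)\xi-Q_0(\alpha-w\xi)}{\Delta}+n\xi. \tag{A3}$$

On the honest channel, a $\nu$-photon pulse is detected with probability at most $\nu\eta$, with equality for $\nu=1$. One can therefore take $\alpha=1-O(\mu)$, $\beta=Q+O(\mu)$ and $n/N=\Theta(\mu\eta)$, uniformly in $\eta$. The overall QBER is $Q+O(\mu)$. A small constant $\mu$ then preserves both scalings of the Corollary.

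For either source, the total failure probability is at most $5e^{-2k\xi^2}=\varepsilon_{\rm sec}^2/16$.

### 4. Reduction to a guessing probability

We now follow the quantum sampling method of Ref. [23]. Let $K_1$ be the set of single-photon key rounds. For $T\subseteq K_1$, let $P_T$ project onto the event that exactly the rounds in $T$ are flagged. Put $\Pi=\sum_{|T|\le t}P_T$ if $|K_1|\ge s$, and $\Pi=0$ otherwise.

Consider the unnormalized state after a passed test, before Alice measures the key rounds. Its weight outside $\Pi$ is at most $\varepsilon_{\rm sec}^2/16$. By the gentle measurement inequality
$$\|\rho-\Pi\rho\Pi\|_1\le2\sqrt{{\rm tr}[\rho(\mathbb 1-\Pi)]},$$
applying $\Pi$ changes the secrecy distance by at most $\varepsilon_{\rm sec}/2$.

Let $p_{\rm guess}$ be the unnormalized probability that Eve guesses all $m$ raw key bits in the projected state, given the announcements up to step 5. We show below that
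$$p_{\rm guess}\le2^{-(s-t-\Lambda)}. \tag{A4}$$
Alice's messages in step 6 multiply this by at most $2^{{\rm leak}_{\rm EC}}\cdot2/\varepsilon_{\rm cor}$. Discarding the runs that fail verification cannot increase it.

The leftover hash lemma [24] states that hashing to $\ell$ bits a subnormalized state with guessing probability $p$ gives a secrecy distance of at most $\frac12\sqrt{2^\ell p}$. By Eq. (3), this is at most $\varepsilon_{\rm sec}/2$. The Theorem therefore follows from Eq. (A4).

### 5. Bounding the guessing probability

We first record a general inequality. Let $b$ be uniform, $G(b)\ge0$ and $0\le\tau(b)\le\bar\tau$, with $\bar\tau$ independent of $b$. Put $p=\mathbb E_b\,{\rm tr}\,\tau(b)$. Hölder's inequality on the spectrum of $G(b)$ gives, for $r\ge1$,
$$\mathbb E_b\,{\rm tr}[\tau G]\le p^{1-1/r}\big(\mathbb E_b\,{\rm tr}[\tau G^r]\big)^{1/r}\le p^{1-1/r}\big({\rm tr}\,\bar\tau\ \|\mathbb E_bG^r\|\big)^{1/r}. \tag{A5}$$

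Now consider $g$ rounds, with $b\in\Omega^g$, $a\in\Omega^{2g}$ and $z\in\{0,1\}^g$. For each $a$, let $\{M^a_z\}_z$ be an arbitrary POVM on Eve's system. Define
$$\hat M=\mathbb E_a\sum_z\Big(\bigotimes_i d\,|x_i^{z_i}\rangle\langle x_i^{z_i}|\Big)\otimes M_z^a,$$
so that $2^{-g}\hat M$ is the operator for a correct guess. Define also $|b\rangle=\bigotimes_i|b_i\rangle$ and
$$D_b=\bigotimes_i\Big(|b_i\rangle\langle b_i|+\frac{\mathbb 1-|b_i\rangle\langle b_i|}{\sqrt2}\Big).$$
Appendix B proves the following two bounds.

**Lemma 1.** *For $G_1(b)=\langle b|\hat M|b\rangle$ and $r=d/4$, one has $\|\mathbb E_bG_1^r\|\le d^{g/2}$.*

**Lemma 2.** *For $G_2(b)=D_b\hat MD_b$ and $r,\theta$ as in the Theorem, one has $\|\mathbb E_bG_2^r\|\le(1+8\theta)^{gr}$.*

Fix the photon numbers, the intensities and the positions of the test rounds within $S$. The bounds below are uniform in these choices. We also give Eve the outcome $o$.

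*Proof of Eq. (A4) with $\Lambda_1$.* The projector $\Pi$ has at most $W=2^{mh_2(t/m)}$ terms. Cauchy–Schwarz therefore gives
$$\Pi\rho\Pi\le W\sum_{|T|\le t}P_T\rho P_T.$$
Fix $o$ with $|K_1|\ge s$, and fix $T$. Let $I=K_1\setminus T$, so that $g=|I|\ge s-t$. Fix Bob's settings outside $I$. Since $o$ is fixed, averaging over $y_I$ is the same as averaging over a uniform $b\in\Omega^g$.

Let $\mathcal N$ be the trace-non-increasing map that does the following:

- it performs the test and keeps the passing branch;
- it projects the rounds in $T$ onto their flagged subspaces;
- it measures all of Alice's remaining systems outside $I$ and gives Eve all the results.

This map does not act on $A_I$ and does not depend on $y_I$. By Eq. (A1),
$$\tau(b):=\langle b|\mathcal N(\rho^{y,o}_{AE})|b\rangle\le{\rm tr}_{A_I}\,\mathcal N(\rho_{AE})=:\bar\tau,\qquad{\rm tr}\,\bar\tau\le1 .$$

Eve must in particular guess $z_I$, which she does with weight $2^{-g}\,\mathbb E_b\,{\rm tr}[\tau G_1]$. Apply Eq. (A5) and Lemma 1, and average over the other settings using the concavity of $p^{1-1/r}$. The weight is at most
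$$2^{-(s-t)}\,d^{m/(2r)}\,p_{o,T}^{1-1/r},$$
where $p_{o,T}$ is the probability of obtaining $o$, passing the test and finding the flags $T$.

There are at most $N_oW$ pairs $(o,T)$, and their probabilities sum to at most one. Hence $\sum p_{o,T}^{1-1/r}\le(N_oW)^{1/r}$, and
$$p_{\rm guess}\le W\,2^{-(s-t)}\big(N_oWd^{m/2}\big)^{4/d}.$$
Using $W\le2^n$ and $m\le n$ inside the bracket gives Eq. (A4). ∎

*Proof of Eq. (A4) with $\Lambda_2$.* Fix $o$ as before and take $I=K_1$, so that $g\ge s$. Fix the settings outside $I$ and define $\mathcal N$ with $T=\emptyset$.

The operator $V_b=2^{-t/2}D_b^{-1}\Pi$ acts on $A_I$ and satisfies $0\le V_b\le\mathbb 1$. Every positive operator obeys $\sigma_{AE}\le(\dim A)\,\mathbb 1_A\otimes\sigma_E$. Therefore
$$\tau(b):=V_b\,\mathcal N(\rho^{y,o}_{AE})\,V_b\le d^g\,\mathbb 1_{A_I}\otimes{\rm tr}_{A_I}\,\mathcal N(\rho_{AE})=:\bar\tau,\qquad{\rm tr}\,\bar\tau\le d^{2g}.$$
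Since $\Pi=2^{t/2}D_bV_b$, Eve succeeds with weight $2^{t-g}\,\mathbb E_b\,{\rm tr}[\tau G_2]$. The averaged traces of $\tau$ sum over $o$ to at most one. Applying Eq. (A5) and Lemma 2, and summing as above, gives
$$p_{\rm guess}\le2^{-(s-t)}(1+8\theta)^m\big(N_od^{2m}\big)^{1/r},$$
which implies Eq. (A4). ∎

## Appendix B: Moment bounds

Controlling a short message through low-degree Fourier components is familiar from communication complexity; see Ref. [25] for a matrix-valued version. Here we need bounds in operator norm that hold when Eve's POVM depends on the announcements of all rounds. We derive them directly.

Identify $L^2(\Omega)$ with $d$ qubits, so that a monomial in the entries of $b$ corresponds to exciting the qubits that appear in it. The degree is then the excitation number $\hat n$, and multiplication by the $j$th entry is $\sigma_j^++\sigma_j^-$. Define
$$L_x=d^{-1/2}\sum_jx_j\sigma_j^-.$$
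Multiplication by $\sqrt d\,\langle x|b\rangle$ is $L_x+L_x^\dagger$. Hence multiplication by $d\langle x|b\rangle^2$ is
$$\hat w_x=L_x^2+L_x^{\dagger2}+2L_x^\dagger L_x+1-2\hat n/d. \tag{B1}$$
Averaging over the signs $x$ gives
$$\mathbb E_x\,L_x^\dagger L_x=\frac{\hat n}d,\qquad\mathbb E_x\,L_x^{\dagger2}L_x^2=\frac{2\hat n(\hat n-1)}{d^2}. \tag{B2}$$

Let $\hat G$ denote multiplication by $G(b)$ on vector-valued functions of $b\in\Omega^g$. Then $\mathbb E_bG^r$ is the block of $\hat G^r$ between constant functions.

### Proof of Lemma 1

We have $\hat G_1=\mathbb E_a\sum_z\big(\bigotimes_i\hat w_{x_i^{z_i}}\big)\otimes M^a_z$.

Consider first one round. We factor the block of $\hat w_{x^z}$ from degree $u$ to degree $u'$ as $X_{a,z}^\dagger Y_{a,z}$, in such a way that
$$X_{a,z}^\dagger X_{a,z}\le U_a,\qquad Y_{a,z}^\dagger Y_{a,z}\le V_a,\qquad\sqrt{\|\mathbb E_aU_a\|\,\|\mathbb E_aV_a\|}\le\mathsf T_{u'u},$$
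with $U_a$ and $V_a$ independent of $z$. By Eq. (B1) there are three cases, and Eq. (B2) gives the averages.

- For $u'=u-2$, take $X=U_a=1$, $Y=L_{x^z}^2$ and $V_a=\sum_{z'}L_{x^{z'}}^{\dagger2}L_{x^{z'}}^2$. This gives $\mathsf T_{u-2,u}=2\sqrt{u(u-1)}/d$.
- For $u'=u+2$, take the adjoint, so that $\mathsf T$ is symmetric.
- For $u'=u$, the block is positive. Take $X=Y$ to be its square root and $U_a=V_a=1+2\sum_{z'}L_{x^{z'}}^\dagger L_{x^{z'}}$. This gives $\mathsf T_{uu}=1+4u/d$.

Now let $\psi$ and $\phi$ be unit vectors with degrees $(u_i)$ and $(u_i')$ in the $g$ rounds. Apply Cauchy–Schwarz over $(a,z)$, then the bounds by $U_a$ and $V_a$, and finally $\sum_zM^a_z=\mathbb 1$. This gives
$$|\langle\phi|\hat G_1|\psi\rangle|^2\le\Big\langle\phi\Big|\,\mathbb E_a\bigotimes_iU_{a_i}\Big|\phi\Big\rangle\,\Big\langle\psi\Big|\,\mathbb E_a\bigotimes_iV_{a_i}\Big|\psi\Big\rangle\le\prod_i\mathsf T_{u_i'u_i}^2 .$$
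Eve's POVM has dropped out, which is why the average factorizes. Expanding $\hat G_1^r$ over sequences of degrees and using the triangle inequality yields
$$\|\mathbb E_bG_1^r\|\le\big[(\mathsf T^r)_{00}\big]^g.$$

The entries of $\mathsf T$ are non-negative, so extending it to all $u\ge0$ only increases this bound. In the number basis of a harmonic oscillator, the extended matrix is
$$\mathsf T=1+\frac2d\big[(\hat a+\hat a^\dagger)^2-1\big].$$
In the vacuum, $\hat a+\hat a^\dagger$ is distributed as a standard normal variable $\zeta$. For $r=d/4$ we obtain
$$(\mathsf T^r)_{00}\le\mathbb E\Big(1+\frac{\zeta^2}{2r}\Big)^r\le\sum_{j=0}^r\frac{(2j-1)!!}{2^jj!}\le\sum_{j=0}^r\frac1{\sqrt{2j+1}}\le\sqrt{2r+1}\le\sqrt d.\qquad∎$$

### Proof of Lemma 2

The entries of $G_2$ have degree at most 4 in each round. In the block of $\hat G_2^r$ between constants, the degree after $j$ factors is therefore at most $\min\{4j,4(r-j)\}\le2r$ in each round. It suffices to show that the compression of $\hat G_2$ to these degrees has norm at most $(1+8\theta)^g$.

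This compression has the form $\mathbb E_a\sum_z\big(\bigotimes_iZ_{a_i,z_i}\big)\otimes M^a_z$ with $Z_{a,z}\ge0$. We will find $U_a\ge Z_{a,z}$, independent of $z$, with $\mathbb E_aU_a\le1+8\theta$. The compression is then at most $\bigotimes_i\mathbb E\,U_{a_i}$, which proves the lemma.

Let $\phi:\Omega\to\mathbb C^d$ have degree at most $2r$. Write $\phi(b)=f(b)|b\rangle+v(b)$ with $\langle b|v(b)\rangle=0$. Then $\|\phi\|^2=\|f\|^2+\|v\|^2$, and $f$ and $v$ have degree at most $u=2r+2$. Note that $\theta^2=(u+1)/d$. With $v_x=\sum_jx_jv_j$ and $x=x^z$,
$$\langle\phi|Z_{a,z}|\phi\rangle=\big\|(L_x+L_x^\dagger)f+v_x/\sqrt2\big\|^2 .$$
By Eq. (B1), this is at most
$$\|f\|^2+\tfrac12\|v_x\|^2+2\|L_xf\|^2+2\|f\|\|L_x^2f\|+\sqrt2\,\|v_x\|\|L_xf\|+\sqrt2\,\|f\|\|L_xv_x\| .$$
Applying $2AB\le\theta A^2+B^2/\theta$ to the three products bounds it by $(1+2\theta)\|f\|^2+B_x$, where
$$B_x=\big(\tfrac12+\theta\big)\|v_x\|^2+\big(2+\tfrac1\theta\big)\|L_xf\|^2+\tfrac1\theta\big(\|L_x^2f\|^2+\|L_xv_x\|^2\big)\ge0 .$$
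Define $U_a$ by the quadratic form $(1+2\theta)\|f\|^2+B_{x^0}+B_{x^1}$.

It remains to average over $x$. Clearly $\mathbb E\|v_x\|^2=\|v\|^2$. Equation (B2) gives $\mathbb E\|L_xf\|^2\le\theta^2\|f\|^2$ and $\mathbb E\|L_x^2f\|^2\le2\theta^4\|f\|^2$. For the last term,
$$d\;\mathbb E\|L_xv_x\|^2=\Big\|\sum_j\sigma_j^-v_j\Big\|^2+\sum_{j<l}\|\sigma_j^-v_l+\sigma_l^-v_j\|^2 .$$
The second sum is at most $2u\|v\|^2$.

For the first sum, the constraint $\langle b|v(b)\rangle=0$ reads $\sum_j\sigma_j^-v_j=-\sum_j\sigma_j^+v_j$. The map $v\mapsto\sum_j\sigma_j^+v_j$ has adjoint $\chi\mapsto(\sigma_j^-\chi)_j$, whose squared norm is at most $u+1$ on degrees up to $u+1$. The first sum is thus at most $(u+1)\|v\|^2$, and $\mathbb E\|L_xv_x\|^2\le3\theta^2\|v\|^2$.

Collecting the terms and using $\theta\le1/2$,
$$\langle\phi|\mathbb E_aU_a|\phi\rangle\le(1+4\theta+4\theta^2+4\theta^3)\|f\|^2+(1+8\theta)\|v\|^2\le(1+8\theta)\|\phi\|^2.\qquad∎$$

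## Appendix C: Intercept-and-resend attacks in low dimension

The lower bound on $d$ follows from a known joint-measurability construction [19, 26], which we include for completeness. It applies to any protocol in which Alice sends $d$-dimensional states through the channel of Sec. IV and a black-box receiver measures them one at a time.

Refine the POVM selected by Bob into rank-one elements $\omega_c|\phi_c\rangle\langle\phi_c|$, with $\sum_c\omega_c=d$. Eve measures Alice's signal with the covariant POVM $d\,|\psi\rangle\langle\psi|\,{\rm d}\psi$ and sends the result to Fred. He draws $c$ with probability $\omega_c/d$ and reports it only if $|\langle\psi|\phi_c\rangle|^2\ge1-q$.

For Haar-random $\psi$ this event has probability $q^{d-1}$, and the conditional mean of the squared overlap is $1-q+q/d$. By symmetry, the effective POVM element is
$$q^{d-1}\,\omega_c\big[(1-q)|\phi_c\rangle\langle\phi_c|+q\,\mathbb 1/d\big].$$
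If $\eta\le q^{d-1}$, Fred can discard further rounds and reproduce the honest statistics exactly. The attack is entanglement breaking, so no key can be distilled [27]. A positive rate therefore requires
$$d>1+\frac{\ln(1/\eta)}{\ln(1/q)},$$
which for qubits means $q<\eta$.

## References

[1] L. Lydersen *et al.*, Nat. Photonics **4**, 686 (2010).

[2] H.-K. Lo, M. Curty and B. Qi, Phys. Rev. Lett. **108**, 130503 (2012).

[3] C. C. W. Lim *et al.*, Appl. Phys. Lett. **105**, 221112 (2014).

[4] P. González *et al.*, Phys. Rev. A **92**, 022337 (2015).

[5] A. Boaron, B. Korzh, R. Houlmann, G. Boso, C. C. W. Lim, A. Martin and H. Zbinden, J. Appl. Phys. **120**, 063101 (2016); arXiv:1607.05435.

[6] B. Qi, Phys. Rev. A **91**, 020303 (2015).

[7] S. Sajeed *et al.*, Phys. Rev. Lett. **117**, 250505 (2016).

[8] M. Tomamichel, S. Fehr, J. Kaniewski and S. Wehner, New J. Phys. **15**, 103002 (2013).

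[9] M. Masini and S. Sarkar, New J. Phys. **28**, 064503 (2026); arXiv:2403.11850.

[10] M. Mothsara *et al.*, arXiv:2607.08709.

[11] M. Ioannou *et al.*, New J. Phys. **24**, 063006 (2022); see also arXiv:2104.14574.

[12] M. Sandfuchs and R. Wolf, "Coherent attacks are stronger than collective attacks on DIQKD with random postselection" (2023).

[13] E. P. Lobo, M. Balanzó-Juandó and S. Pironio, arXiv:2605.16151.

[14] V. Scarani, A. Acín, G. Ribordy and N. Gisin, Phys. Rev. Lett. **92**, 057901 (2004).

[15] T. Sasaki, Y. Yamamoto and M. Koashi, Nature **509**, 475 (2014).

[16] S. Massar, Phys. Rev. A **65**, 032121 (2002).

[17] J. Barrett, R. Colbeck and A. Kent, Phys. Rev. Lett. **110**, 010503 (2013).

[18] S. Guha, Phys. Rev. Lett. **106**, 240502 (2011).

[19] M. Masini, M. Ioannou, N. Brunner, S. Pironio and P. Sekatski, Quantum **8**, 1574 (2024).

[20] S. Pirandola, R. Laurenza, C. Ottaviani and L. Banchi, Nat. Commun. **8**, 15043 (2017).

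[21] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).

[22] H.-K. Lo, X. Ma and K. Chen, Phys. Rev. Lett. **94**, 230504 (2005); C. C. W. Lim *et al.*, Phys. Rev. A **89**, 022307 (2014).

[23] N. J. Bouman and S. Fehr, in *Advances in Cryptology – CRYPTO 2010*, p. 724.

[24] M. Tomamichel, C. Schaffner, A. Smith and R. Renner, IEEE Trans. Inf. Theory **57**, 5524 (2011).

[25] A. Ben-Aroya, O. Regev and R. de Wolf, in *Proc. FOCS 2008*, p. 477.

[26] P. Sekatski, F. Giraud, R. Uola and N. Brunner, Phys. Rev. Lett. **131**, 110201 (2023).

[27] M. Curty, M. Lewenstein and N. Lütkenhaus, Phys. Rev. Lett. **92**, 217903 (2004).
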